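\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,microtype}
\usepackage{enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\diam}{\mathrm{diam}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\title{$k$-center clustering on sliding windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen-Addad, Schwiegelshohn and Sohler showed that the metric $k$-center problem
on a sliding window can be approximated within $6+\eps$ by storing a number of points
that does not depend on the window length, and that no ratio below $4$ is possible in such space.
We close this gap: for every $k$ we give a deterministic $(4+\eps)$-approximation
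that stores $\OO(k^2 \eps^{-1} \log \Delta)$ points, where $\Delta$ is the aspect ratio.
The proof adapts a technique developed for regular languages. We consider the states of a streaming
algorithm on all suffixes of the window and bound the number of alternations in this sequence.
In Euclidean space of arbitrary dimension the same technique yields the ratio $\sqrt 2+\eps$
for $k$-center with fixed $k$, and for the diameter, where it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Streaming algorithms.}
A streaming algorithm sees its input $a_1 a_2 a_3 \cdots$ once, one item at a time,
and has far too little memory to keep all of it. In many applications the items are
points of a metric space, such as locations or feature vectors.
The algorithm then has to decide which few points to retain, so that it can later
tell how far the data is spread out and how it falls into clusters.
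The most basic versions of these two tasks are the \emph{diameter} problem and the
\emph{$k$-center} problem. The latter asks for $k$ centers such that the largest
distance from a data point to its nearest center is as small as possible.

\subsection{The standard model and the sliding window model.}
Streaming models differ in the part of the past that an answer refers to.
\begin{itemize}
\item In the \emph{standard model} the answer at time $t$ concerns all of $a_1, \dots, a_t$.
\item In the \emph{sliding window model} of Datar, Gionis, Indyk and Motwani \cite{DGIM}
it concerns only the most recent items $a_s, \dots, a_t$. The length of this window is either
a fixed number $N$, or it varies under the control of an adversary.
\end{itemize}
The second model is harder because a retained point may expire before the points
for which it was meant to stand in.

\subsection{Clustering in the standard model.}
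Offline, greedy algorithms approximate $k$-center within a factor of $2$ \cite{Gon,HS}.
Charikar, Chekuri, Feder and Motwani \cite{CCFM} obtained the ratio $8$ in the standard
streaming model. McCutchen and Khuller \cite{MK} and Guha \cite{Guha} lowered it to $2+\eps$.
For $\RR^n$ with large $n$, Kim and Ahn \cite{KA} reached $1.8+\eps$ in space exponential in $k$.
Agarwal and Sharathkumar \cite{AS} approximate the Euclidean diameter within $\sqrt 2+\eps$,
storing a number of points that depends only on $\eps$. They also proved that $\sqrt 2$ is optimal:
approximating the diameter of $N$ points in $\RR^n$ within a factor
$\alpha < \sqrt 2\,(1-2/n^{1/3})$ with probability $2/3$ requires
$\Omega(\min\{N, \exp(n^{1/3})\})$ bits.

\subsection{Clustering in the sliding window model.}
Cohen-Addad, Schwiegelshohn and Sohler \cite{CSS} studied both problems for general metric spaces.
Let $\Delta$ bound the ratio between the largest and the smallest nonzero distance.
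They proved the following:
\begin{enumerate}[(i)]
\item The diameter can be approximated within $3+\eps$ with $\OO(\eps^{-1}\log \Delta)$ points,
and every ratio below $3$ requires $\Omega(N^{1/3})$ points.
\item The $2$-center problem can be approximated within $4+\eps$ with $\OO(\eps^{-1}\log \Delta)$ points,
and every ratio below $4$ requires $\Omega(N^{1/3})$ points.
\item The $k$-center problem can be approximated within $6+\eps$ with $\OO(k\eps^{-1}\log \Delta)$ points.
\end{enumerate}
For $k \ge 3$ this leaves a gap between $4$ and $6$, which to our knowledge has not been narrowed since.
For the Euclidean diameter in high dimension, the best ratio we are aware of is $1+\sqrt 3+\eps$,
due to Blank et al.~\cite{Blank}, whose algorithm also allows items to expire out of order.

Our main result is that the optimal ratio for $k$-center is $4$ for every $k \ge 2$.
We give a deterministic polynomial-time $(4+\eps)$-approximation that stores
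$\OO(k^2\eps^{-1}\log\Delta)$ points and works for windows of variable size (Theorem~\ref{thm:center}).
This is a factor $k$ more space than in (iii), and we do not know whether that factor is necessary.

We then turn to Euclidean space. We approximate the diameter within $\sqrt 2+\eps$ with
$\OO_\eps(\log\Delta)$ points, whatever the dimension (Theorem~\ref{thm:diameter}).
By the lower bound of \cite{AS} the constant $\sqrt 2$ is optimal.
The same ratio holds for Euclidean $k$-center with $\OO_{k,\eps}(\log \Delta)$ points
(Theorem~\ref{thm:euclid}), where we do not claim optimality.
In both Euclidean results the hidden constants are exponential.

The method comes from the work of Ganardi, Hucke, K\"onig, Lohrey and Mamouras \cite{GHKLM}
on regular languages. They show that an optimal sliding window algorithm for a nontrivial language stores
the sequence of Myhill--Nerode classes of all suffixes of the window. They also show that logarithmic space
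suffices for a regular language if membership alternates only a bounded number of times along the suffixes of a word.
We consider the analogous sequence for a clustering algorithm. Its states on different suffixes
may all be different, so the number of changes is unbounded. We therefore count a
change only if the longer suffix cannot be served by points taken from the states of shorter suffixes.
In this weaker sense the greedy $k$-center algorithm alternates only $\OO(k)$ times.

\subsection{Related work.}
Copies of a streaming algorithm on selected suffixes are also the basis of the smooth histograms
of Braverman and Ostrovsky \cite{BO} and of their extension by Krauthgamer and Reitblat \cite{KR}.
There a copy is dropped if its two neighbours report similar values.
We compare states instead of values, and we replace a dropped copy by a new run whose initial
state is assembled from several others. Alexandru and Konrad \cite{AK} pass information between copies in
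a different way for interval selection. Greedy selection from the newest to the oldest item, which we use in
Lemma~\ref{lem:center}, appears in the sliding window graph algorithms of Crouch, McGregor and Stubbs \cite{CMS}.

Better ratios are known if the space may grow exponentially with the dimension; see \cite{FKZ,CS}
for Euclidean space and \cite{PPP} for doubling metrics. Enclosing balls on sliding windows in
high dimension were studied in \cite{WLT}.
Two ingredients of Section~\ref{sec:euclid} are borrowed. The growth argument for enclosing balls is from
\cite{BC,AS}. The halving argument in Lemma~\ref{lem:alt} follows the known connection between
definable orders, binary trees and mistake bounds in online learning \cite{Hod,Lit,ALMM}.

\section{Preliminaries}

\subsection{Metric spaces.}
Let $(X,d)$ be a metric space. For a finite set $C \subseteq X$ let $d(x,C) = \min_{c \in C} d(x,c)$,
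where $d(x,\emptyset) = \infty$, and let $B(C,r) = \{x \in X : d(x,C) \le r\}$.
We use the same notation if $C$ is a single point or a tuple of points.
For a finite nonempty set $W$ we put $\cost(C,W) = \max_{x \in W} d(x,C)$ and
\[
 \opt_k(W) = \min_{C \subseteq W,\ |C| \le k} \cost(C,W), \qquad
 \opt^*_k(W) = \inf_{C \subseteq X,\ |C| \le k} \cost(C,W).
\]
Thus $\opt^*_k(W) \le \opt_k(W)$. We prove upper bounds relative to $\opt_k^*$ and the lower bound
relative to $\opt_k$, which is the stronger statement in each case.
If $W$ contains $k+1$ points with pairwise distances at least $\sigma$, then two of them
share a nearest center, and hence $\opt_k^*(W) \ge \sigma/2$.
A set is \emph{$\rho$-separated} if any two of its members have distance greater than $\rho$.

\subsection{Enclosing balls.}
For a finite nonempty set $S \subseteq \RR^n$ let $c(S)$ and $R(S)$ be the center and the radius of the
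smallest ball containing $S$. We need the following standard fact.

\begin{lem}\label{lem:ball}
If $S \subseteq B(q,r)$, then $R(S)^2 + \|q-c(S)\|^2 \le r^2$.
\end{lem}

\begin{proof}
The center is a convex combination $\sum_y \lambda_y y$ of those $y \in S$ that have distance exactly
$R(S)$ from it. Otherwise a small move towards their convex hull would decrease the radius.
Therefore $r^2 \ge \sum_y \lambda_y \|y-q\|^2 = R(S)^2 + \|q-c(S)\|^2$.
\end{proof}

\section{Sliding window algorithms and suffix states}

\subsection{Fixed-size and variable-size windows.}
An \emph{item} is a point of $X$ together with its position in the stream.
The distance between two items is the distance between their points, and may be zero.
If $w = a_1 \cdots a_t$ is the sequence of items that have arrived, then $w[i,j]$
denotes both the factor $a_i \cdots a_j$ and the set of its items.

In the \emph{variable-size model} the active window is a suffix $w[s,t]$.
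In each step either a new item arrives or the oldest item of the window expires.
Answers are required whenever the window is nonempty.
The \emph{fixed-size model} with window length $N$ is the special case $s = \max(1,t-N+1)$.
Our algorithms work in the former model, and the lower bound holds in the latter.
As in \cite{CSS}, we assume that all nonzero distances between stream points lie in
$[1,\Delta]$ for a known $\Delta \ge 2$.

We measure space by the number of items kept between two steps.
In a general metric space an algorithm learns distances only by asking for them, and it can ask only
about stored items and the arriving item. A discarded item cannot be recovered.
The centers it outputs must be stored items of the active window. In $\RR^n$ the centers may be arbitrary points.
Our algorithms store only positions inside the window. Counted backwards from $t$,
each takes logarithmically many bits in the window length.

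\subsection{Selection algorithms.}
The streaming algorithms that we start from are deterministic automata whose states are sets of items.

\begin{defn}
A \emph{selection algorithm} $\A$ consists of a family of finite sets of items, called \emph{states},
which contains $\emptyset$, a transition function $\delta$ that maps a state $S$ and an item $x$ to a state
$\delta(S,x) \in \{S, S \cup \{x\}\}$, and a relation ``$S$ \emph{represents} $W$'' between states and
finite sets of items, such that:
\begin{enumerate}[\rm (R1)]
\item $\emptyset$ represents $\emptyset$, and a state that represents $W$ represents every subset of $W$;
\item if $S$ represents $W$, then $\delta(S,x)$ represents $W \cup \{x\}$.
\end{enumerate}
\end{defn}

We extend $\delta$ to sequences of items and write $\A(u) = \delta(\emptyset,u)$.
By induction, $\A(u)$ is a subset of $u$ and represents $u$.
The counterpart of the sequence of suffix classes from \cite{GHKLM} is
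\[
 \psi_\A(w[s,t]) = \A(w[s,t]) \ \ \A(w[s+1,t]) \ \cdots \ \A(w[t,t]).
\]
It is easy to update. An expiration removes the first entry, and an arrival applies $\delta$ to
all entries and appends a new one. It is too long to be stored, so we will keep only a subsequence.

\subsection{Bridges.}
When an entry is deleted, a window that starts at the deleted position must still be served,
and it may only use items that outlive that position.

\begin{defn}\label{def:bridge}
Let $c_1 < \dots < c_m \le t$ be positions and let $S_i = \A(w[c_i,t])$.
A \emph{bridge} over an index $j$ with $1<j<m$ is a state $H \subseteq S_{j+1} \cup \dots \cup S_m$
that represents $w[c_{j-1},t]$.
We say that $\A$ has \emph{alternation bound} $m$ if there is a procedure which, for every stream
and every choice of $m$ positions, computes from $S_1, \dots, S_m$ alone an index $j$ and a bridge over $j$.
\end{defn}

\begin{thm}\label{thm:general}
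If $\A$ has alternation bound $m$, then there is a deterministic variable-size sliding window algorithm
with the following properties:
\begin{itemize}
\item It stores at most $2m$ states of $\A$ and $m+1$ further positions.
Each stored state arises from $\emptyset$ or from a bridge by transitions of $\A$.
\item For every position $i$ of the active window $w[s,t]$ it can name a stored state that is
a subset of $w[i,t]$ and represents $w[i,t]$.
\item An arrival costs at most $2m$ transitions and one call of the procedure from Definition~\ref{def:bridge}.
\end{itemize}
\end{thm}

\begin{proof}
We partition the positions $s, \dots, t$ into fewer than $m$ intervals.
For each interval $[b,c]$ we store two states $S$ and $H$ such that
\begin{equation}\label{eq:inv}
 S = \A(w[c,t]), \qquad H \subseteq w[c,t], \qquad H \text{ represents } w[b,t].
\end{equation}
If $i \in [b,c]$, then $H \subseteq w[i,t]$, and $H$ represents $w[i,t]$ by (R1).
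This gives the second property. It remains to maintain \eqref{eq:inv}.
\begin{itemize}
\item When an item expires, we remove its position from the first interval.
If the interval becomes empty, we delete it together with its two states.
By (R1) the invariant is preserved.
\item When $a_t$ arrives, we apply $\delta(\cdot,a_t)$ to all stored states.
We then append the interval $[t,t]$ with $S = H = \delta(\emptyset,a_t)$.
By (R1) and (R2) the invariant holds for all intervals.
\end{itemize}
After an arrival there may be exactly $m$ intervals $[b_1,c_1], \dots, [b_m,c_m]$.
In that case we apply the procedure to their first states $S_1, \dots, S_m$ and obtain an index $j$ and a bridge $H$.
We replace the $j$-th and the $(j+1)$-st interval by $[b_j,c_{j+1}]$, with the states $S_{j+1}$ and $H$.
We have $H \subseteq S_{j+1} \cup \dots \cup S_m \subseteq w[c_{j+1},t]$.
Since $c_{j-1} < b_j$, the bridge represents $w[b_j,t]$. Hence \eqref{eq:inv} holds for the new interval.
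\end{proof}

Bridges are computed from entries of $\psi_\A$ and never from older bridges.
Any loss in the approximation ratio is therefore incurred only once, however often an interval is merged.

\section{The $k$-center problem in metric spaces}

In this section we show that the optimal ratio for $k$-center is $4$.
Fix $k \ge 1$ and a scale $\rho \ge 0$. The selection algorithm $\A_\rho$ is the usual threshold greedy algorithm.
Its states are the $\rho$-separated sets of at most $k+1$ items, and a state with $k+1$ items is called \emph{full}.
The transitions are
\[
 \delta(S,x) = \begin{cases}
 S \cup \{x\}, & \text{if $S$ is not full and } d(x,S) > \rho,\\
 S, & \text{otherwise.}
 \end{cases}
\]
We say that $S$ represents $W$ if $S$ is full or $W \subseteq B(S,2\rho)$.
If $\delta(S,x)$ is not full, then $S$ is not full and $x \in B(\delta(S,x),\rho)$.
So (R1) and (R2) hold. Runs that start in $\emptyset$ have a stronger property:
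\begin{equation}\label{eq:net}
 \text{if $\A_\rho(u)$ is not full, then } u \subseteq B(\A_\rho(u),\rho).
\end{equation}
The difference between $\rho$ and $2\rho$ is what allows us to find bridges.

\begin{lem}\label{lem:center}
The algorithm $\A_\rho$ has alternation bound $2k+3$. The procedure needs $\OO(k^3)$ time.
\end{lem}

\begin{proof}
Let $m = 2k+3$ and let $S_1, \dots, S_m$ be as in Definition~\ref{def:bridge}.
We run the greedy algorithm a second time, now over these states and from the shortest suffix to the longest.
Put $T_{m+1} = \emptyset$, and for $i = m, \dots, 1$ let
\[
 T_i = \begin{cases}
 S_i, & \text{if $S_i$ is full and $T_{i+1}$ is not full},\\
 \delta(T_{i+1},S_i), & \text{otherwise,}
 \end{cases}
\]
where the items of $S_i$ are read in any order. This takes $\OO(k^2)$ transitions of cost $\OO(k)$ each.
Every $T_i$ is a state, $T_i \subseteq S_i \cup \dots \cup S_m$, and
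\[
 1 \le |T_m| \le |T_{m-1}| \le \dots \le |T_1| \le k+1 .
\]
As $m > 2(k+1)$, there is an index $1<j<m$ with $|T_{j-1}| = |T_j| = |T_{j+1}|$.
We claim that $H = T_{j+1}$ is a bridge over $j$.

If $H$ is full, it represents every set. Otherwise $T_j$ and $T_{j-1}$ are not full either.
Then both were defined by the second case, so $T_{j-1} = T_j = H$ and $S_{j-1}$ is not full.
No item of $S_{j-1}$ was added to $H$, which means that $S_{j-1} \subseteq B(H,\rho)$.
By \eqref{eq:net} we have $w[c_{j-1},t] \subseteq B(S_{j-1},\rho)$.
The triangle inequality yields $w[c_{j-1},t] \subseteq B(H,2\rho)$.
\end{proof}

\begin{thm}\label{thm:center}
Let $k \ge 1$ and $0 < \eps \le 1$. There is a deterministic variable-size sliding window algorithm
for arbitrary metric spaces which maintains a set $C$ of at most $k$ items of the active window $W$ with
\[
 \cost(C,W) \le (4+\eps) \cdot \opt_k^*(W).
\]
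It stores $\OO(k^2 \eps^{-1} \log\Delta)$ items and needs time $\OO(k^3 \eps^{-1}\log\Delta)$ per step.
\end{thm}

\begin{proof}
Let $\eta = \eps/4$. We use the scale $0$ and the scales $1, 1+\eta, (1+\eta)^2, \dots$, up to the first one that is
at least $\Delta$. For each of these $\OO(\eps^{-1}\log\Delta)$ scales $\rho$ we apply
Theorem~\ref{thm:general} to $\A_\rho$. All states have at most $k+1$ items, so the bounds on
space and time follow from Lemma~\ref{lem:center}.

For each scale we obtain a state $H_\rho \subseteq W$ that represents $W$.
At the largest scale a separated set has at most one item, so this state is not full.
Let $\rho$ be the smallest scale for which $H_\rho$ is not full, and output $C = H_\rho$.
Then $|C| \le k$ and $\cost(C,W) \le 2\rho$. If $\rho = 0$ we are done.

Otherwise the state of the preceding scale is full. It consists of $k+1$ items of $W$ with pairwise
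distances at least $\rho/(1+\eta)$. This is also true if the preceding scale is $0$, because then $\rho = 1$
and nonzero distances are at least $1$. Hence $\opt_k^*(W) \ge \rho/(2(1+\eta))$, and
$\cost(C,W) \le 4(1+\eta)\cdot\opt_k^*(W)$.
\end{proof}

\subsection{Lower bound.}
The constant $4$ cannot be improved without a polynomial dependence on the window length.
For $k=2$ this result is due to Cohen-Addad, Schwiegelshohn and Sohler \cite{CSS}.
We include a proof that covers all $k \ge 2$ in the model described above.

\begin{thm}\label{thm:lower}
Let $k \ge 2$, $\alpha < 4$ and $N \ge 8$. Consider a randomized fixed-size sliding window algorithm
with window length $N$ that stores at most $M$ items. Suppose that on every stream with nonzero distances in $[1,4]$, and at every time,
its output has cost at most $\alpha \cdot \opt_k(W)$ with probability at least $1/2$.
Then $M \ge \lfloor N^{1/3} \rfloor/8$.
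\end{thm}

\begin{proof}
Let $p = \lfloor N^{1/3} \rfloor \ge 2$. The stream consists of the points $1, \dots, p^3+N$ in this order.
We cut it into \emph{groups} of $p$ consecutive points and into \emph{phases} of $p$ consecutive groups.
The last group and the last phase may be incomplete.
Let $d_0$ be the metric in which distinct points have distance $1$ if they lie in the same group, and distance $2$ otherwise.

Choose uniformly at random one of the first $p$ phases $P$, a group $G$ of $P$, a point $u \in G$,
and a point $v$ of the first group $G'$ after $P$. Let $V$ be the set of all points after $P$.
We modify the complete graph with edge lengths $d_0$ in three ways:
\begin{itemize}
\item the edges from $u$ to the points of $P$ that come after $G$ get length $1$;
\item the edges from $v$ to the points that come after $G'$ get length $1$;
\item the edges between $G$ and $V$ are removed.
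\end{itemize}
Let $d$ be the shortest path metric of this graph. All edges have length $1$ or $2$, so every edge is a shortest path.
Hence $d$ differs from $d_0$ only on the pairs just listed.
Since $P \setminus G$ is nonempty, all distances are at most $4$.

Let $W$ be the window of length $N$ that begins with the first point of $G$. It is active at some time $T \ge N \ge p^3$.
It contains $u$ and $v$, and $\cost(\{u,v\},W) \le 1$. So $\opt_k(W) \le 1$.
Now fix $g \in G \setminus \{u\}$. A path from $g$ to $V$ enters $V$ by an edge of length $2$ that starts
outside $G \cup V$, and every point outside $G \cup V$ has distance $2$ from $g$.
Thus every set of centers contained in $V$ has cost at least $4$.

Fix the random bits of the algorithm and run it on $d_0$. This run does not depend on $P,G,u,v$.
Therefore each of the following events has probability at most $M/p$:
\begin{enumerate}[(a)]
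\item $u$ is stored after the last point of $G$ has been processed;
\item $v$ is stored after the last point of $G'$ has been processed;
\item a point of $G$ is stored after the last point of $P$ has been processed;
\item a point of $P$ is stored after the point $p^3$ has been processed.
\end{enumerate}
If none of (a), (b), (c) occurs, the algorithm never has simultaneous access to two points on which $d$ and $d_0$ differ.
Its run on $d$ then coincides with its run on $d_0$.
If (d) does not occur either, then all points of $W$ that are stored at time $T$ lie in $V$, and the algorithm fails.
By averaging, there is a choice of $P,G,u,v$ for which the algorithm succeeds at time $T$
with probability at most $4M/p$. This gives $M \ge p/8$.
\end{proof}

\section{Euclidean spaces}\label{sec:euclid}

In Lemma~\ref{lem:center} a bridge doubled the radius. We now show that in $\RR^n$ a bridge
need only cost a factor arbitrarily close to $1$, provided that we keep more suffixes. This will give the following two theorems.

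\begin{thm}\label{thm:euclid}
Let $k \ge 1$ and $0<\eps \le 1$. There is a deterministic variable-size sliding window algorithm for streams in $\RR^n$
which stores $2^{\OO(k\eps^{-4}\log 2k)} \cdot \log\Delta$ items and outputs a set $C \subseteq \RR^n$ of at most $k$ points
with $\cost(C,W) \le (\sqrt 2+\eps)\cdot\opt_k^*(W)$, where $W$ is the active window.
\end{thm}

\begin{thm}\label{thm:diameter}
Let $0<\eps \le 1$. There is a deterministic variable-size sliding window algorithm for streams in $\RR^n$
which stores $2^{\OO(\eps^{-4})} \cdot \log\Delta$ items and outputs items $x,y$ of the active window $W$
with $\diam(W) \le (\sqrt 2+\eps)\cdot\|x-y\|$.
\end{thm}

Throughout this section let $\eta = \eps/6$ and $\gamma = \sqrt 2+\eta$. A short calculation gives
\begin{equation}\label{eq:ratio}
 \gamma < 2 \qquad \text{and} \qquad \gamma \cdot \frac{1+\eta}{1-\eta} \le \sqrt 2 + \eps .
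\end{equation}

\subsection{The selection algorithm.}
Fix a scale $D>0$. The letter $C$ will range over $k$-tuples of points of $\RR^n$.
Every finite set of items is a state of the algorithm $\A_D$. We put $\delta(S,x) = S \cup \{x\}$ if there is a $C$ with
\[
 S \subseteq B(C,D) \qquad \text{and} \qquad x \notin B(C,\gamma D),
\]
and $\delta(S,x) = S$ otherwise. A state $S$ represents $W$ if for all $C$,
\[
 S \subseteq B(C,(1-\eta)D) \quad \text{implies} \quad W \subseteq B(C,\gamma D).
\]
If $\delta(S,x) \subseteq B(C,D)$, then $x \in B(C,\gamma D)$, whether or not $x$ was added.
Since states only grow, this yields (R2), and (R1) is clear. It also yields a stronger property for runs that start in $\emptyset$:
\begin{equation}\label{eq:exact}
 \A_D(u) \subseteq B(C,D) \quad \text{implies} \quad u \subseteq B(C,\gamma D).
\end{equation}
The conditions that we test in this section are first-order statements over the reals, and hence decidable.
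We make no attempt to optimize the running time.

\begin{lem}\label{lem:growth}
Let $p = \lfloor 4/\eta^2 \rfloor + 2$ and $\ell = (2k)^{p}$.
A run of $\A_D$, started in any state, adds fewer than $\ell$ items.
\end{lem}

\begin{proof}
Call a sequence $y_1, \dots, y_r$ a \emph{chain} if for each $j \ge 2$ there is a point $q$ with
$y_1, \dots, y_{j-1} \in B(q,D)$ and $\|y_j-q\| > \gamma D$. We first show that every chain has length $r \le p$.

Let $c,R$ and $c',R'$ be the centers and radii of the smallest balls around $y_1, \dots, y_{j-1}$ and around
$y_1, \dots, y_j$, respectively. By Lemma~\ref{lem:ball} we have $R^2 + \|q-c\|^2 \le D^2$.
Thus $R \le D$ and $R + \|q-c\| \le \sqrt 2 D$, which gives $\|y_j-c\| > R + \eta D$.
If $\|c-c'\| \le \eta D/2$, then $R' \ge \|y_j-c'\| \ge R + \eta D/2$.
If $\|c-c'\| > \eta D/2$, we use that $R'^2 \ge R^2 + \|c-c'\|^2$ by Lemma~\ref{lem:ball}.
In both cases $R'^2 \ge R^2 + \eta^2D^2/4$.
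The smallest ball around $y_1, \dots, y_{r-1}$ has radius at most $D$. Hence $(r-2)\eta^2/4 \le 1$, and $r \le p$.

Next we show by induction on $r$ that any set $I$ of at least $(2k)^{r-1}$ items added during one run contains a chain of length $r$.
The case $r=1$ is trivial. For $r \ge 2$ let $x$ be the item of $I$ that was added last, and let $C$ be the tuple that caused its addition.
Then $I \setminus \{x\} \subseteq B(C,D)$. So for one point $q$ of $C$ the ball $B(q,D)$ contains at least
$(|I|-1)/k \ge (2k)^{r-2}$ items of $I \setminus \{x\}$. These contain a chain of length $r-1$.
Since $\|x-q\| > \gamma D$, we can append $x$ to it.
As there is no chain of length $p+1$, the lemma follows.
\end{proof}

\subsection{Alternation points.}
Let $S_1, \dots, S_m$ be sets of at most $\ell$ items each. An index $j$ with $1<j<m$ is an
\emph{alternation point} if there is a tuple $C_j$ such that
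\[
 S_i \not\subseteq B(C_j,D) \text{ for all } i<j, \qquad
 S_i \subseteq B(C_j,(1-\eta)D) \text{ for all } i>j.
\]
In other words, the test ``is the state covered by $C_j$?'' changes its answer at $j$, with a margin.

\begin{lem}\label{lem:alt}
There are fewer than $4 \cdot (4\ell)^{k(1+136/\eta^2)}$ alternation points.
\end{lem}

\begin{proof}
By scaling we may assume that $D=1$. Write $C_j = (q_{j,1}, \dots, q_{j,k})$.
We start with the set $J$ of all alternation points and shrink it as long as $|J| \ge 4$.
Each step keeps at least a fraction $1/(4\ell)$ of $J$ and is charged to a coordinate $a \in \{1, \dots, k\}$.
It suffices to show that no coordinate is charged more than $1+136/\eta^2$ times.

At its first charge a coordinate $a$ receives an \emph{anchor}, which is a point $o_a$ with
$\|q_{j,a}-o_a\| \le 1$ for all $j \in J$. For an anchored coordinate we define the lifted points
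\[
 z_{j,a} = \big(q_{j,a}-o_a,\ \|q_{j,a}-o_a\|^2\big) \in \RR^{n+1}
\]
and the radius $R_a = R(\{z_{j,a} : j \in J\})$. Then $R_a^2 \le 2$, and $R_a$ does not increase when $J$ shrinks.
We will ensure that every further charge to $a$ decreases $R_a^2$ by at least $\eta^2/68$, which proves the bound.

Consider one step. Let $i$ be a median of $J$. At least $|J|/4$ elements of $J$ are smaller than $i$,
and at least $|J|/4$ are larger. For each larger $j$ some item of $S_i$ lies outside $B(C_j,1)$.
Hence there are $y \in S_i$ and $J^+ \subseteq J$ with $|J^+| \ge |J|/(4\ell)$ such that $y \notin B(C_j,1)$ for all $j \in J^+$.
For each smaller $j$ we have $y \in B(C_j,1-\eta)$. Hence there are a coordinate $a$ and a set $J^- \subseteq J$
with $|J^-| \ge |J|/(4k) \ge |J|/(4\ell)$ such that
\[
 \|y-q_{j,a}\| \le 1-\eta \ \text{ for } j \in J^-, \qquad \|y-q_{j,a}\| > 1 \ \text{ for } j \in J^+ .
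\]
We charge the step to $a$. If $a$ has no anchor yet, we replace $J$ by $J^-$ and put $o_a = y$.

Otherwise, translate so that $o_a = 0$. Since $J^-$ is nonempty, $\|y\| \le 2$. The affine function
\[
 f(u,\lambda) = \|y\|^2 - 2\langle y,u\rangle + \lambda
\]
on $\RR^{n+1}$ has a gradient of norm at most $\sqrt{17}$, and $f(z_{j,a}) = \|y-q_{j,a}\|^2$.
So the lifted points of $J^-$ lie in the half-space $\{f \le 1-\eta\}$, and those of $J^+$ lie in the half-space $\{f \ge 1\}$.
These half-spaces have distance at least $\eta/\sqrt{17}$.
Thus one of them, say $F$, has distance at least $\eta/(2\sqrt{17})$ from the center $c$ of the smallest ball around
$\{z_{j,a} : j \in J\}$. Let $c'$ be the point of $F$ nearest to $c$. For every $j \in J$ with $z_{j,a} \in F$ we have
\[
 \|z_{j,a}-c'\|^2 \le \|z_{j,a}-c\|^2 - \|c-c'\|^2 \le R_a^2 - \eta^2/68 .
\]
We replace $J$ by the set $J^-$ or $J^+$ that belongs to $F$. This decreases $R_a^2$ as required.
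\end{proof}

\begin{lem}\label{lem:euclid}
The algorithm $\A_D$ has an alternation bound $m = 2^{\OO(k\eps^{-4}\log 2k)}$ that depends neither on $n$ nor on $D$.
\end{lem}

\begin{proof}
Let $m = \lceil 4 \cdot (4\ell)^{k(1+136/\eta^2)} \rceil + 2$. Since $\log \ell \in \OO(\eta^{-2}\log 2k)$,
this number has the claimed size. Let $S_1, \dots, S_m$ be as in Definition~\ref{def:bridge}.
By Lemmas~\ref{lem:growth} and~\ref{lem:alt} some index $1<j<m$ is not an alternation point.
The procedure returns such an index together with $H = S_{j+1} \cup \dots \cup S_m$.

Suppose that $H \subseteq B(C,(1-\eta)D)$. As $j$ is not an alternation point, there is an $i<j$ with $S_i \subseteq B(C,D)$.
By \eqref{eq:exact} we get $w[c_{j-1},t] \subseteq w[c_i,t] \subseteq B(C,\gamma D)$. Hence $H$ is a bridge over $j$.
\end{proof}

\subsection{Centers and diameter.}
We use the scales $D = (1+\eta)^i/2$ for $i = 0,1,\dots$, up to the first one that is at least $2\Delta$.
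For each scale we apply Theorem~\ref{thm:general} to $\A_D$.
A bridge has at most $m\ell$ items, so by Lemma~\ref{lem:growth} every stored state has at most $(m+1)\ell$ items.
In total we store $\OO(m^2 \ell \eta^{-1} \log\Delta)$ items, which is the space bound claimed in both theorems.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
For each scale we have a state $H_D \subseteq W$ that represents $W$.
Let $D$ be the smallest scale for which there is a $C$ with $H_D \subseteq B(C,(1-\eta)D)$.
The largest scale has this property.

If $D > 1/2$, we output $C$, whose cost is at most $\gamma D$.
The state of the preceding scale is a subset of $W$ that cannot be covered by $k$ balls of radius $(1-\eta)D/(1+\eta)$.
So $\opt_k^*(W)$ is at least this radius, and the claim follows from \eqref{eq:ratio}.

If $D = 1/2$, then $H_D$ is covered by $k$ balls of diameter less than $1$ and therefore contains at most $k$ distinct points.
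We output these points. Their cost is at most $\gamma/2 < 1$. It is a distance between stream points, and hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Let $k=1$. For each scale $D$ we keep in addition at most one pair of items, which have distance greater than $(1-\eta)D$.
When $a_t$ arrives, and before the states are updated, we look for the most recent item $a_i$ in the states of this scale with
$\|a_i-a_t\| > (1-\eta)D$. If it exists, we record $(a_i,a_t)$, unless the older item of the
current pair has position at least $i$. A pair is discarded when its older item expires.

We claim that scale $D$ has a pair whenever $\diam(W) > \gamma D$.
Take $a_i, a_j \in W$ with $i<j$ and $\|a_i-a_j\| > \gamma D$.
When $a_j$ arrived, position $i$ was in the window. By Theorem~\ref{thm:general}, some state $H \subseteq w[i,j-1]$
stored at that time represented $w[i,j-1]$. Since $a_i \notin B(a_j,\gamma D)$, the state $H$ was not contained in
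$B(a_j,(1-\eta)D)$. From that step on, the older item of the recorded pair has had position at least $i$,
so the pair has not been discarded. This proves the claim.

We output a recorded pair of maximal distance. If there is none, we output the newest item twice.
This is correct if $\diam(W) = 0$. Otherwise $\gamma/2 < 1 \le \diam(W) \le \Delta$.
So there is a scale $D$ with $\gamma D < \diam(W) \le (1+\eta)\gamma D$.
Its pair has distance greater than $(1-\eta)D$, and \eqref{eq:ratio} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P.~K. Agarwal and R.~Sharathkumar.
Streaming algorithms for extent problems in high dimensions.
\emph{Algorithmica} 72(1):83--98, 2015.

\bibitem{AK} C.-M. Alexandru and C.~Konrad.
Interval selection in sliding windows. arXiv:2405.09338, 2024.

\bibitem{ALMM} N.~Alon, R.~Livni, M.~Malliaris and S.~Moran.
Private PAC learning implies finite Littlestone dimension. In \emph{Proc.\ STOC 2019}.

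\bibitem{BC} M.~B\u{a}doiu and K.~L. Clarkson.
Smaller core-sets for balls. In \emph{Proc.\ SODA 2003}.

\bibitem{Blank} L.~Blank, S.~Cabello, M.~Hajiaghayi, R.~Krauthgamer, S.~Mahabadi, A.~Nusser, J.~M. Phillips and J.~Sauer.
The expiration streaming model: diameter, $k$-center, counting, sampling, and friends. arXiv preprint, 2025.

\bibitem{BO} V.~Braverman and R.~Ostrovsky.
Smooth histograms for sliding windows. In \emph{Proc.\ FOCS 2007}.

\bibitem{CS} T.~M. Chan and B.~S. Sadjad.
Geometric optimization problems over sliding windows.
\emph{Int.\ J.\ Comput.\ Geom.\ Appl.} 16, 2006.

\bibitem{CCFM} M.~Charikar, C.~Chekuri, T.~Feder and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{SIAM J.\ Comput.} 33(6):1417--1440, 2004.

\bibitem{CSS} V.~Cohen-Addad, C.~Schwiegelshohn and C.~Sohler.
Diameter and $k$-center in sliding windows. In \emph{Proc.\ ICALP 2016}.

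\bibitem{CMS} M.~S. Crouch, A.~McGregor and D.~Stubbs.
Dynamic graphs in the sliding-window model. In \emph{Proc.\ ESA 2013}.

\bibitem{DGIM} M.~Datar, A.~Gionis, P.~Indyk and R.~Motwani.
Maintaining stream statistics over sliding windows.
\emph{SIAM J.\ Comput.} 31(6):1794--1813, 2002.

\bibitem{FKZ} J.~Feigenbaum, S.~Kannan and J.~Zhang.
Computing diameter in the streaming and sliding-window models.
\emph{Algorithmica} 41(1):25--41, 2005.

\bibitem{GHKLM} M.~Ganardi, D.~Hucke, D.~K\"onig, M.~Lohrey and K.~Mamouras.
Automata theory on sliding windows. arXiv preprint, 2017; also in \emph{Proc.\ STACS 2018}.

\bibitem{Gon} T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoret.\ Comput.\ Sci.} 38:293--306, 1985.

\bibitem{Guha} S.~Guha.
Tight results for clustering and summarizing data streams. In \emph{Proc.\ ICDT 2009}.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys.
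A best possible heuristic for the $k$-center problem.
\emph{Math.\ Oper.\ Res.} 10(2):180--184, 1985.

\bibitem{Hod} W.~Hodges.
Encoding orders and trees in binary relations. \emph{Mathematika} 28, 1981.

\bibitem{KA} S.-S. Kim and H.-K. Ahn.
An improved data stream algorithm for clustering. \emph{Comput.\ Geom.} 48, 2015.

\bibitem{KR} R.~Krauthgamer and D.~Reitblat.
Almost-smooth histograms and sliding-window graph algorithms. arXiv:1904.07957, 2019.

\bibitem{Lit} N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm.
\emph{Machine Learning} 2:285--318, 1988.

\bibitem{MK} R.~M. McCutchen and S.~Khuller.
Streaming algorithms for $k$-center clustering with outliers and with anonymity. In \emph{Proc.\ APPROX 2008}.

\bibitem{PPP} P.~Pellizzoni, A.~Pietracaprina and G.~Pucci.
Adaptive $k$-center and diameter estimation in sliding windows.
\emph{Int.\ J.\ Data Sci.\ Anal.} 14, 2022.

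\bibitem{WLT} Y.~Wang, Y.~Li and K.-L. Tan.
Coresets for minimum enclosing balls over sliding windows. In \emph{Proc.\ KDD 2019}.

\end{thebibliography}

\end{document}
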